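\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cla}[thm]{Claim}
\newcommand{\hh}{{\mathcal H}}
\newcommand{\ex}{{\mathrm{ex}}}

\title{Families of triangles with no nested pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two triangles spanned by the vertices of a convex $n$-gon are nested if they have exactly one common vertex and the angle of one of them at this vertex lies inside the angle of the other. How many triangles can be chosen without creating a nested pair? Among the eight configurations of two triangles studied by Bra\ss, this is the only one for which the answer is not known asymptotically. F\"uredi, Mubayi, O'Neill and Verstra\"ete proved the upper bound $\frac{23}{64}n^2$ and conjectured that the answer is $\lfloor n^2/4\rfloor-1$. We lower the upper bound to $\frac{13}{40}n^2+O(n)$. We also prove the conjecture asymptotically for families in which every triangle has a side spanning $o(n)$ vertices, and exactly, for $n\ge 22$, for families in which every triangle contains an edge of the polygon. The full conjecture remains open.
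\end{abstract}

\section{Introduction}
Label the vertices of a convex $n$-gon clockwise by the elements of $\mathbb Z_n$. A \textit{triangle} is a $3$-element subset of $\mathbb Z_n$. An \textit{arc} is an ordered pair $(x,y)$ of distinct vertices. Its \textit{interior} consists of the vertices $x+1,\ldots,y-1$, its \textit{exterior} is the interior of $(y,x)$, and its \textit{length} is one more than the size of its interior. If $x,y,z$ appear in clockwise order, then the arcs $(x,y)$, $(y,z)$, $(z,x)$ are the \textit{sides} of the triangle $\{x,y,z\}$.

Two triangles are \textit{nested} if they have the form
$$\{v,a,d\}\ \text{ and }\ \{v,b,c\},\qquad\text{where } v,a,b,c,d \text{ are distinct and in clockwise order.}$$
This configuration is denoted by $S_2$. Let $\ex(n,S_2)$ be the largest size of an $S_2$-free family of triangles, that is, a family with no nested pair.

Two triangles in a convex polygon can form eight different configurations. Bra\ss\ \cite{B} found the order of magnitude of the extremal function of each of them, and Aronov et al.\ \cite{A} studied what happens when several are forbidden at once. F\"uredi, Mubayi, O'Neill and Verstra\"ete \cite{FMOV} give exact values for seven of the eight configurations (for two of them under a divisibility condition on $n$). For the remaining one they obtained the following.
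\vskip+0.3cm
\noindent{\bf Theorem of F\"uredi, Mubayi, O'Neill and Verstra\"ete} (\cite{FMOV}) For $n\ge 3$,
\begin{equation}\label{eqold}\Big\lfloor\frac{n^2}4\Big\rfloor-1\le \ex(n,S_2)\le \frac{23}{64}n^2.\end{equation}
\vskip+0.2cm
They conjectured that the lower bound is the true value for all $n\ge5$ \cite[Conjecture~2]{FMOV}. We know of no later improvement of \eqref{eqold}. We do not settle the conjecture in full. Our first result reduces the constant $\frac{23}{64}=0.359\ldots$ to $\frac{13}{40}=0.325$.

\begin{thm}\label{thm1} For every $n\ge 5$ we have
$$\ex(n,S_2)\le \frac{13\,n(n-1)(n-2)}{20(2n-7)}=\frac{13}{40}n^2+O(n).$$
\end{thm}

Our second result confirms the conjecture for families of triangles that have a short side.

\begin{thm}\label{thm2} Let $d\ge1$ be an integer, and let $\hh$ be an $S_2$-free family of triangles in $\mathbb Z_n$, each of which has a side of length at most $d$. Then
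\begin{equation}\label{eqd}|\hh|\le \frac{n^2}4+(6d+2)n.\end{equation}
If $d=1$ and $n\ge 22$, then
\begin{equation}\label{eq1}|\hh|\le \Big\lfloor\frac{n^2}4\Big\rfloor-1.\end{equation}
\end{thm}

The bound \eqref{eq1} is attained by the family that gives the lower bound in \eqref{eqold}. With $k=\lfloor n/2\rfloor+1$, this family is
$$\big\{\{i,i+1,c\}: 1\le i<k<c\le n\big\}\cup\big\{\{i,i+1,i+2\}:1\le i\le k-2\big\}.$$
By \eqref{eqd}, for fixed $\varepsilon>0$ and large $n$, an $S_2$-free family of size at least $(\frac14+\varepsilon)n^2$ would contain at least $\varepsilon n^2/2$ triangles all of whose sides are longer than $\varepsilon n/13$.

For Theorem~\ref{thm1} we pass from the triangles to their sides. Apart from the sides of a single member of the family, no three of these arcs partition the circle. We give weights to the arcs spanned by five vertices, bound the weight that can be present, and sum over all choices of the five vertices. Averaging over circular configurations goes back to Katona \cite{K}. Its weighted form, combined with discharging, was used by Frankl and Kupavskii \cite{FK} for set families with no three or four pairwise disjoint members. The proof of Theorem~\ref{thm2} adapts the maximum degree proof of Mantel's theorem \cite{M}: we charge almost every triangle to a vertex outside a largest ``neighbourhood''.

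\section{Preliminaries}
Throughout the paper $\hh$ is an $S_2$-free family of triangles in $\mathbb Z_n$.

Each vertex lies in at most $2n$ members of $\hh$. To see this for the vertex $0$, write the triangles through it as $\{0,a,b\}$ with $1\le a<b\le n-1$, and note that two different triangles with the same value of $a+b$ are nested.

Let $T=\{x,y,z\}$ be a triangle, not necessarily in $\hh$, with $x,y,z$ in clockwise order. We call the side $(x,y)$ of $T$ \textit{early} if $\{x,y,w\}\in\hh$ for some $w$ in the interior of $(y,z)$, and \textit{late} if $\{x,y,w\}\in\hh$ for some $w$ in the interior of $(z,x)$. For the other two sides we permute $x,y,z$ cyclically. Thus a side of $T$ is early or late if and only if it is a side of some member of $\hh$ other than $T$.

\begin{cla}\label{claEL} Every triangle has at most one early side and at most one late side.\end{cla}
\begin{proof} By symmetry it is enough to consider the sides $(x,y)$ and $(y,z)$. Suppose that both are early or both are late, and let $\{x,y,w\}$ and $\{y,z,w'\}$ be members of $\hh$ that witness this. In the first case the vertices $y,w,z,w',x$ are in clockwise order, and in the second case $y,z,w,x,w'$ are. In both cases the two witnesses are nested at $y$.\end{proof}

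Order the members of $\hh$ that have a given arc $(x,y)$ as a side by the position of their third vertex, going clockwise from $y$ to $x$. This arc is an early side of all of them but the first, and a late side of all of them but the last.

Let $\mathcal L$ be the set of all arcs that are sides of members of $\hh$. Counting sides is a standard step in problems of this type (cf.\ \cite{B,FMOV}). We need it in the following form.

\begin{cla}\label{claL} {\rm (i)} If all three sides of a triangle $T$ lie in $\mathcal L$, then $T\in\hh$.

{\rm (ii)} One can select two sides of each member of $\hh$ so that no arc is selected twice.\end{cla}
\begin{proof} (i) If $T\notin \hh$, then each of its three sides is early or late, contrary to Claim~\ref{claEL}.

(ii) By Claim~\ref{claEL}, each member of $\hh$ has two sides that are not early. Select those. An arc can then be selected only for the first member of $\hh$ that has it as a side.\end{proof}

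\section{Proof of Theorem \ref{thm1}}
Let $Q\subset\mathbb Z_n$ be a set of five vertices. The \textit{$Q$-length} of an arc with both ends in $Q$ is one more than the number of vertices of $Q$ in its interior. There are five arcs of each $Q$-length $1,2,3,4$. We give them the weights
\begin{equation}\label{eqw}w_1:=2,\qquad w_2:=1,\qquad w_3:=1,\qquad w_4:=0,\end{equation}
respectively, so that the total weight is $20$. Let $w(Q)$ be the total weight of the arcs of $\mathcal L$ with both ends in $Q$, and let $h(Q)$ be the number of members of $\hh$ contained in $Q$.

\begin{cla}\label{claQ} For every $Q$ we have $w(Q)\le 13+h(Q)$.\end{cla}
\begin{proof} The sides of five of the triangles in $Q$ have $Q$-lengths $1,1,3$, and the sides of the other five have $Q$-lengths $1,2,2$. In particular, each of these triangles has a side of weight $1$. Take the arcs of $\mathcal L$ with both ends in $Q$, and delete one side of weight $1$ of each member of $\hh$ contained in $Q$. We lose weight at most $h(Q)$. By Claim~\ref{claL}(i), every triangle in $Q$ now has a missing side.

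Let $x_j$ be the number of missing arcs of $Q$-length $j$. An arc of $Q$-length $1$ is a side of two triangles of the first type and of one triangle of the second type. An arc of $Q$-length $2$ is a side of two triangles, both of the second type. An arc of $Q$-length $3$ is a side of one triangle, which is of the first type. Hence
$$2x_1+x_3\ge 5\qquad\text{and}\qquad x_1+2x_2\ge 5.$$
The missing weight is $2x_1+x_2+x_3$. If $x_2\ge2$, then it is at least $7$ by the first inequality. If $x_2\le1$, then by the second inequality it is at least $2(5-2x_2)+x_2\ge 7$. So the remaining weight is at most $20-7=13$.\end{proof}

Next we sum over $Q$. For an arc $e$, let $W(e)$ be the sum of the weights that $e$ receives from all the sets $Q$ containing both of its ends. Suppose that $e$ has $i$ interior and $o$ exterior vertices, so that $i+o=n-2$. By \eqref{eqw}, it receives weight $2$ if the other three vertices of $Q$ are all exterior, weight $0$ if they are all interior, and weight $1$ otherwise. Therefore
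$$W(e)=\binom{n-2}3+\binom o3-\binom i3.$$
If $e$ and $e'$ are two sides of one triangle, then the interior of each lies in the exterior of the other. Consequently,
$$W(e)+W(e')\ge 2\binom{n-2}3.$$
All weights are non-negative, so Claims~\ref{claL}(ii) and~\ref{claQ} give
$$2\binom{n-2}3|\hh|\le\sum_{e\in\mathcal L}W(e)=\sum_Q w(Q)\le 13\binom n5+\binom{n-3}2|\hh|.$$
Dividing by $\binom{n-2}3$, we obtain
$$\Big(2-\frac3{n-2}\Big)|\hh|\le \frac{13}{20}\,n(n-1),$$
which is the inequality of Theorem~\ref{thm1}.\qed

\section{Proof of Theorem \ref{thm2}}
We begin with \eqref{eqd}. Since $|\hh|\le 2n^2/3$ by the degree bound, we may assume that $2d+1<n$.

In each member of $\hh$ fix a side of length at most $d$. Call it the \textit{base}, and call the opposite vertex the \textit{apex}. A member of $\hh$ is \textit{regular} if its base is both early and late. There are $dn$ arcs of length at most $d$, and each is the base of at most two triangles that are not regular. So all but at most $2dn$ members of $\hh$ are regular. By Claim~\ref{claEL}, the two sides of a regular triangle other than its base are neither early nor late. Thus they are sides of no other member of $\hh$.

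For a vertex $y$, let $M(y)$ be the set of apexes of the regular triangles whose base has $y$ as an end. Choose $y_0$ for which $m:=|M(y_0)|$ is largest, and put $I:=\{y_0-d,\ldots,y_0+d\}$. At most $2n(2d+1)$ members of $\hh$ meet $I$.

Order the vertices outside $I$ clockwise, starting from $y_0+d+1$. Let $\{x,y,z\}$, where $x<y<z$, be a regular triangle disjoint from $I$. We charge it to $y$. The interior of its side $(z,x)$ contains $I$, and this has two consequences.

First, $y\notin M(y_0)$. Otherwise $\hh$ would contain a triangle with apex $y$ and both other vertices in $I$, and this triangle would be nested with $\{x,y,z\}$.

Second, $(z,x)$ is too long to be the base. So the apex $c$ is $x$ or $z$, and $c\in M(y)$. The triangle is determined by $y$ and $c$: it has the non-base side $(c,y)$ if $c<y$, and the non-base side $(y,c)$ if $c>y$.

Thus at most $n-m$ vertices are charged, each at most $m$ times. We conclude that
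$$|\hh|\le m(n-m)+2dn+2n(2d+1)\le\frac{n^2}4+(6d+2)n.$$

\subsection{The case $d=1$}
Now let $d=1$ and $n\ge22$. To prove \eqref{eq1}, we have to keep track of all the triangles that were discarded above.

The triangle $\{y-1,y,y+1\}$ is the \textit{ear at $y$}. Members of $\hh$ that are not ears are called \textit{proper}. A proper triangle has exactly one side $(i,i+1)$ of length $1$, which is its base, and its apex lies outside $\{i-1,i,i+1,i+2\}$. Let $B_i$ be the set of apexes of the proper triangles with base $(i,i+1)$, and put
$$N(y):=B_{y-1}\cup B_y,\qquad\qquad C:=\bigcup_{i}B_i.$$
Note that
\begin{equation}\label{eqadj}y-1,\ y,\ y+1\notin N(y).\end{equation}

\begin{cla}\label{claC} If $r\in C$, then the ear at $r$ is not in $\hh$, and $|B_{r-1}\cap B_r|\le2$.\end{cla}
\begin{proof} We may assume that $r=0$. Then $\{0,u,u+1\}\in\hh$ for some $2\le u\le n-3$. This triangle is nested with the ear $\{0,1,n-1\}$. It is also nested with $\{0,1,c\}$ if $u+1<c\le n-1$, and with $\{0,c,n-1\}$ if $1\le c<u$. Hence $B_{n-1}\cap B_0\subset\{u,u+1\}$.\end{proof}

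Rotate the polygon so that $|N(y)|$ is largest for $y=0$. From now on we regard the vertices as the integers $0,\ldots,n-1$, and $[a,b]$ denotes an interval of integers. Put
$$X:=B_0\subset[3,n-2],\qquad Z:=B_{n-1}\subset[2,n-3],\qquad N:=N(0)=X\cup Z,$$
$$m:=|N|,\qquad R:=C\setminus N,\qquad Y:=[1,n-1]\setminus N.$$
Note that $1,n-1\in Y$.\\

\textbf{Stage 1. Charging the proper triangles.}\\
Consider a proper triangle with apex $c\in B_i$, where $0\le i\le n-1$. We charge it to $i$ if $c<i$, and to $i+1$ if $c>i+1$. The charged vertex always lies in $[1,n-1]$. The triangles charged to $y$ correspond bijectively to the elements of
$$\Lambda(y):=\{c\in B_y:c<y\}\cup\{c\in B_{y-1}:c>y\}\subset N(y).$$
For $y\in Y$ put $\delta(y):=m-|\Lambda(y)|\ge0$, and let $\delta:=\sum_{y\in Y}\delta(y)$. Since $\Lambda(1)=X$ and $\Lambda(n-1)=Z$, we have
\begin{equation}\label{eqdelta}\delta(1)=|Z\setminus X|,\qquad\qquad\delta(n-1)=|X\setminus Z|.\end{equation}

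Let $t$ be the number of triangles charged to the vertices of $N$. Then there are $m(n-1-m)-\delta+t$ proper triangles. By Claim~\ref{claC}, $\hh$ contains at most $n-m-|R|$ ears. Adding these up, we get
\begin{equation}\label{eqmain}|\hh|\le (m+1)(n-1-m)+1-\big(\delta+|R|-t\big).\end{equation}

\textbf{Stage 2. The triangles charged to $N$.}\\
Let $t_c$ be the number of triangles with apex $c$ that are charged to the vertices of $N$.

\begin{cla}\label{clat} We have $t=t_0+t_1+t_{n-1}$. Moreover,
$$t_0\le3,\qquad t_1\le\min\{1,\delta(n-1)\},\qquad t_{n-1}\le\min\{1,\delta(1)\}.$$\end{cla}
\begin{proof} A triangle with apex $0$ that is charged to $x$ equals $\{0,x,x+1\}$. Suppose that $x<x'$ are both charged with such triangles. If $x,x'\in X$, then $x'=x+1$, since otherwise $\{0,1,x'\}$ and $\{0,x,x+1\}$ are nested. If $x,x'\in Z$, then $\{0,x,n-1\}$ and $\{0,x',x'+1\}$ are nested, which is impossible. So $t_0\le 2+1$.

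Now take a triangle that is charged to $x\in N$ and whose apex is not $0$. As $2\le x\le n-2$, it has the form $\{p,x,q\}$ with $1\le p<x<q\le n-1$, where $p=x-1$ or $q=x+1$.

If $x\in X$, then $p=1$, since otherwise the triangle is nested with $\{x,0,1\}$. As $x\ge3$, this forces $q=x+1$. If $x\in Z$, then $q=n-1$, since otherwise the triangle is nested with $\{x,n-1,0\}$. As $x\le n-3$, this forces $q\ne x+1$ and $p=x-1$. The two conclusions exclude each other. So the triangle is either $\{1,x,x+1\}$ with $x\in X\setminus Z$, or $\{x-1,x,n-1\}$ with $x\in Z\setminus X$. In view of \eqref{eqdelta}, this gives $t=t_0+t_1+t_{n-1}$, as well as $t_1\le\delta(n-1)$ and $t_{n-1}\le\delta(1)$.

In the first case $x=\min X$, because for a smaller $x'\in X$ the triangles $\{1,x',0\}$ and $\{1,x,x+1\}$ would be nested. In the second case $x=\max Z$, because for a larger $x'\in Z$ the triangles $\{n-1,0,x'\}$ and $\{n-1,x-1,x\}$ would be nested. Hence $t_1,t_{n-1}\le1$.\end{proof}

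\textbf{Stage 3. Estimating $\delta+|R|-t$.}\\
By Claim~\ref{clat} we have $t\le5$. If $m\le7$, then \eqref{eqmain} gives $|\hh|\le 8(n-8)+6$, which is at most $\lfloor n^2/4\rfloor-1$ for $n\ge22$. So let $m\ge8$. Since $(m+1)(n-1-m)\le\lfloor n^2/4\rfloor$, it suffices to show that
\begin{equation}\label{eqgoal}\delta+|R|-t\ge2.\end{equation}

Suppose first that $0\in R$. Then $|X\cap Z|\le2$ by Claim~\ref{claC}, so \eqref{eqdelta} gives $\delta\ge m-2\ge6$. Hence $\delta+|R|-t\ge 6+1-5=2$.

From now on $0\notin R$. Then $0$ is not the apex of a proper triangle, so $t_0=0$, and $t\le\delta$ by Claim~\ref{clat}. This proves \eqref{eqgoal} if $|R|\ge2$.

Suppose that $R=\emptyset$. Then $1,n-1\notin C$, so $t=0$, and $\Lambda(y)\subset N$ for all $y$. The vertices $\min N-1$ and $\max N+1$ lie in $Y$, and each of them is adjacent to a vertex of $N$. By \eqref{eqadj}, each contributes at least $1$ to $\delta$. So \eqref{eqgoal} holds.

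Finally, suppose that $R=\{r\}$, where $r\in Y$. We claim that $\delta(y)\ge1$ for some $y\in Y\cap\{r-1,r,r+1\}$. For every such $y$ we have $r\notin N(y)$ by \eqref{eqadj}, and so $\Lambda(y)\subset N$. If the claim fails, then $\Lambda(y)=N$ for all these $y$. In particular $\Lambda(r)=N$, and thus $r-1,r+1\notin N$ by \eqref{eqadj}. Take any $c\in N$, and recall that $2\le c\le n-2$. If $c<r$, then $c<r-1$ and $r-1\in Y$, so $c\in\Lambda(r-1)\cap\Lambda(r)$. If $c>r$, then $c>r+1$ and $r+1\in Y$, so $c\in\Lambda(r)\cap\Lambda(r+1)$. In both cases the definition of $\Lambda$ gives $c\in B_{r-1}\cap B_r$. Therefore $|B_{r-1}\cap B_r|\ge m\ge 8$, contrary to Claim~\ref{claC}. This proves the claim.

If $t=0$, then \eqref{eqgoal} follows at once. Otherwise, by Claim~\ref{clat}, we have $t=1$ and either $r=1$ and $\delta(n-1)\ge1$, or $r=n-1$ and $\delta(1)\ge1$. The vertex $y$ found above lies in $\{1,2\}$ in the first case and in $\{n-2,n-1\}$ in the second. So $\delta\ge2$, and \eqref{eqgoal} holds again. This completes the proof of Theorem~\ref{thm2}.\qed

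\end{document}
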